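\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\MD{\mathcal{M}(\mathcal{D})}
\def\Mphi{\mathcal{M}(\varphi)}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Arbitrary symbols and arbitrary weights]{Weighted composition operators on the Dirichlet space: multiplier spaces of arbitrary symbols and spectra for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33; Secondary 47A10, 30H25}
\keywords{Dirichlet space, weighted composition operator, multiplier, essential spectrum}

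\begin{abstract}
For an analytic self-map $\phi$ of the disc, let $\Mphi$ be the set of weights $u$ for which $W_{u,\phi}f=u\,(f\circ\phi)$ is bounded on the Dirichlet space $\D$. We prove that $\Mphi$ equals the multiplier algebra of $\D$ exactly when $\phi$ is a finite Blaschke product. Chalendar, Gallardo-Guti\'errez and Partington obtained this for inner $\phi$. More generally, a non-zero space $\Mphi$ consists of bounded functions if and only if $\phi$ is inner. We then find the spectrum, the essential spectrum and the Fredholm index of every bounded weighted composition operator on $\D$ whose symbol is an automorphism of infinite order. Neither continuity of the weight nor invertibility of the operator is assumed.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Write $\DD$ for the open unit disc and $\TT$ for its boundary, and let $A$ and $m$ be area measure on $\DD$ and arc length on $\TT$, both with total mass one. An analytic function $f$ on $\DD$ belongs to the Dirichlet space $\D$ when
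\[
\|f\|_\D^2=|f(0)|^2+D(f)<\infty,\qquad\text{where}\quad D(f)=\int_\DD|f'|^2\,dA .
\]
We use $\H^2$, $\H^\infty$ and $\A^2$ for the usual Hardy and Bergman spaces, and $\|\cdot\|_2$ for the norm of $L^2(\TT,m)$. Our general reference for $\D$ is \cite{EKMR}.

The multiplier algebra $\MD$ is formed by those $h$ for which $T_h:f\mapsto hf$ is bounded on $\D$. By the product rule,
\begin{equation}\label{eq:mult}
h\in\MD\iff h\in\H^\infty\ \text{ and }\ \|h'f\|_{\A^2}\lesssim\|f\|_\D\quad(f\in\D),
\end{equation}
where $\lesssim$ denotes an inequality up to a constant factor. A multiplier need not be continuous on $\overline\DD$. Given an analytic map $\phi:\DD\to\DD$ and $u\in\D$, set $W_{u,\phi}f=u\,(f\circ\phi)$ and $C_\phi=W_{1,\phi}$. Chalendar, Gallardo-Guti\'errez and Partington \cite{CGP} studied the \emph{multiplier space}
\[
\Mphi=\{u\in\D: W_{u,\phi}\text{ is bounded on }\D\},
\]
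and the spectrum of $W_{u,\phi}$ when $\phi$ is an automorphism. We take up both subjects.

The first question is when $\Mphi=\MD$. In $\H^2$ the corresponding equality singles out the finite Blaschke products among all self-maps, by results of Contreras and Hern\'andez-D\'{\i}az, of Matache, and of Gallardo-Guti\'errez, Kumar and Partington (see \cite{GKP} and the introduction of \cite{CGP}). In $\D$, it was shown in \cite[Thm.~2.2]{CGP} that the equality singles out the finite Blaschke products \emph{among inner functions}. We remove this restriction in Theorem~\ref{thm:blaschke}. The reason behind it is Theorem~\ref{thm:inner}, which holds even if $C_\phi$ is unbounded: whenever $\Mphi\ne\{0\}$,
\[
\Mphi\subset\H^\infty\iff\phi\text{ is inner}.
\]

The second question is the spectrum of $W_{h,\phi}$ for an automorphism $\phi$, in which case the admissible weights are exactly the multipliers. Automorphisms of finite order are covered by \cite[Thm.~3.1(1)]{CGP}, so let $\phi$ have infinite order. Building on the work of Hyv\"arinen, Lindstr\"om, Nieminen and Saukko \cite{HLNS} in other spaces, the authors of \cite{CGP} considered invertible operators. For weights continuous at the fixed points, they found the spectrum in the parabolic case and enclosed it in an annulus in the hyperbolic case. Eklund, Lindstr\"om and Mleczko \cite{ELM} narrowed this annulus and conjectured that theirs is the spectrum. More recently, Oliva-Maza \cite{OM} determined the spectrum and essential spectrum of invertible operators with hyperbolic symbol on classical spaces of analytic functions, and settled several conjectures of this kind. For irrational rotations and multipliers of $\D$ lying in the disc algebra, the spectrum was found by Kitover and Orhon \cite{KO}. Outside $\D$, Gao and Zhou \cite{GZ} treated non-invertible operators on Hardy and Bergman spaces, and Dong, Gao and Zhou \cite{DGZ} treated elliptic symbols with discontinuous weights on Bergman spaces.

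In Theorem~\ref{thm:spec} we show that, for every automorphism of infinite order and every $h\in\MD$, the essential spectrum of $W_{h,\phi}$ is $\{r\le|\lambda|\le R\}$. Here $r$ and $R$ are the extreme growth rates on $\TT$ of the weights of the powers of $W_{h,\phi}$. The spectrum is the same set if $h$ has no zeros in $\DD$, and is the disc $\{|\lambda|\le R\}$ otherwise. The answer has the same form as the one in \cite{DGZ}, and a single proof handles the three types of automorphism.

To our knowledge, this is the first description on $\D$ that includes all admissible weights. In particular it covers non-invertible operators with parabolic or hyperbolic symbol, and discontinuous weights with elliptic or parabolic symbol. The invertible hyperbolic case overlaps with \cite{OM}, and we claim no priority for the formula conjectured in \cite{ELM}, which is contained in Corollary~\ref{cor:limits}. Discontinuous weights do change the picture: for elliptic and parabolic symbols too, every annulus centred at $0$ is the spectrum of an invertible $W_{h,\phi}$ (Proposition~\ref{prop:annuli}). As a by-product, \cite[Thm.~3.1(2)]{CGP} needs an additional hypothesis on the weight.

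We shall use two classical expressions for the Dirichlet integral of a non-zero $F\in\H^2$; in both, the two sides may be infinite. The first is Douglas' formula \cite[Ch.~1]{EKMR},
\begin{equation}\label{eq:douglas}
D(F)=\iint_{\TT^2}\frac{|F(\zeta)-F(\eta)|^2}{|\zeta-\eta|^2}\,dm(\zeta)\,dm(\eta).
\end{equation}
For the second, let $\Theta$ be an inner function with zeros $(a_n)$ and singular measure $\nu$. For $\zeta\in\TT$ put
\begin{equation}\label{eq:angular}
|\Theta'|(\zeta)=\sum_n\frac{1-|a_n|^2}{|\zeta-a_n|^2}+2\int_\TT\frac{d\nu(\eta)}{|\zeta-\eta|^2}
=\lim_{t\to1^-}\frac{1-|\Theta(t\zeta)|^2}{1-t^2}\in[0,\infty].
\end{equation}
The last equality follows from \cite{AC} and the Julia--Carath\'eodory theorem. Integrating the middle expression shows that $|\Theta'|\in L^1(\TT)$ only if $\Theta$ is a finite Blaschke product or a constant. If $\Theta$ is the inner factor of $F$, then Carleson's formula \cite{Ca} (see also \cite[Ch.~7]{EKMR}) reads
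\begin{equation}\label{eq:carleson}
D(F)=\int_\TT|F|^2|\Theta'|\,dm+\iint_{\TT^2}\frac{\Lambda(\log|F(\zeta)|,\log|F(\eta)|)}{|\zeta-\eta|^2}\,dm(\zeta)\,dm(\eta),
\end{equation}
where $\Lambda(x,y)=(e^{2x}-e^{2y})(x-y)\ge0$.

We shall also need the equivalent norm $\|f\|_*^2=\|f\|_2^2+D(f)$ on $\D$. Its reproducing kernel is
\begin{equation}\label{eq:kernel}
k_w(z)=\frac1{\overline wz}\log\frac1{1-\overline wz}=\frac1{1-\sum_{n\ge1}c_n(\overline wz)^n},\qquad\text{with all }c_n\ge0 .
\end{equation}
This kernel has the Pick property: if the matrix $\big((C^2-\gamma_i\overline{\gamma_j})k_{z_j}(z_i)\big)$ is positive semi-definite for some constant $C$, then there is $G\in\MD$ with $G(z_i)=\gamma_i$ for all $i$. Both facts can be found in \cite{AM}.

\section{Boundedness of weighted composition operators}

When $\phi$ is not inner, we shall test $\Mphi$ on the powers of an outer function that is smallest where $|\phi|$ is largest. We do not know that this function multiplies $\D$, but the following lemma shows that it multiplies $\Mphi$.

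\begin{lem}\label{lem:outer}
Let $\phi$ be an analytic self-map of $\DD$, and let $g$ be an outer function with $|g|=e^{-|\phi|}$ a.e.\ on $\TT$. Then $|g|\le e^{-|\phi|}$ on $\DD$, and $gv\in\Mphi$ for every $v\in\Mphi$.
\end{lem}

\begin{proof}
The Poisson integral of $|\phi|$ majorizes $|\phi|$ on $\DD$, which gives the first assertion. For the second, we show that
\begin{equation}\label{eq:gF}
D(gF)\le 20\,D(F)+16\,D(\phi F)\qquad(F\in\H^2).
\end{equation}
We may assume that $F\ne0$. Write $\Lambda(x,y)=e^{2\max(x,y)}\Phi(|x-y|)$, where $\Phi(\tau)=\tau(1-e^{-2\tau})$. On $[0,\infty)$ the function $\Phi$ is increasing, $\Phi(2\tau)\le4\Phi(\tau)$ and $\Phi(\tau)\le2\tau^2$. Hence $\Phi(\tau_1+\tau_2)\le4\Phi(\tau_1)+8\tau_2^2$, and for $s,t\ge0$,
\begin{equation}\label{eq:Lambda}
\Lambda(x-s,y-t)\le4\Lambda(x,y)+8e^{2\max(x,y)}(s-t)^2 .
\end{equation}
Take $x=\log|F(\zeta)|$, $y=\log|F(\eta)|$, $s=|\phi(\zeta)|$ and $t=|\phi(\eta)|$. The identity
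\[
F(\zeta)\big(\phi(\zeta)-\phi(\eta)\big)=(\phi F)(\zeta)-(\phi F)(\eta)-\phi(\eta)\big(F(\zeta)-F(\eta)\big),
\]
together with the one obtained by exchanging $\zeta$ and $\eta$, yields
\[
e^{2\max(x,y)}(s-t)^2\le2|(\phi F)(\zeta)-(\phi F)(\eta)|^2+2|F(\zeta)-F(\eta)|^2 .
\]
The functions $gF$ and $F$ have the same inner factor, and $|gF|\le|F|$. Thus \eqref{eq:gF} follows from \eqref{eq:carleson}, \eqref{eq:Lambda} and \eqref{eq:douglas}.

Now let $v\in\Mphi$, $f\in\D$ and $F=W_{v,\phi}f$. Both $F$ and $\phi F=W_{v,\phi}(zf)$ lie in $\D$, so $gF\in\D$. Therefore $W_{gv,\phi}$ maps $\D$ into itself, and it is bounded by the Closed Graph Theorem.
\end{proof}

Below, $\|W\|_e$ is the distance from $W$ to the compact operators on $\D$.

\begin{lem}\label{lem:ess}
If $\Mphi\subset\H^\infty$, then $\|u\|_\infty\lesssim\|W_{u,\phi}\|_e$ for all $u\in\Mphi$.
\end{lem}

\begin{proof}
Put $p_w=k_w/k_w(w)$, so that $p_w(w)=1$. We first recall the standard proof that the operators $T_{p_w}$ are uniformly bounded. In this paragraph, norms and adjoints refer to $\|\cdot\|_*$. If $f=\sum_i\alpha_ik_{w_i}$ is a finite sum, then \eqref{eq:kernel} gives
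\[
\|f\|_*^2-\sum_{n\ge1}c_n\|T_{z^n}^*f\|_*^2=\Big|\sum_i\alpha_i\Big|^2\ge0 .
\]
Let $b_w(z)=\sum_{n\ge1}c_n(\overline wz)^n$ and $\beta=b_w(w)^{1/2}<1$. By the Cauchy--Schwarz inequality $\|T_{b_w}^*f\|_*\le\beta\|f\|_*$, and such $f$ are dense. Hence
\[
\|T_{k_w}\|\le\frac1{1-\beta}\le\frac2{1-\beta^2}=2k_w(w),
\]
that is, $\|T_{p_w}\|\le2$. Moreover $\|p_w\|_*=k_w(w)^{-1/2}\to0$ as $|w|\to1$, so $T_{p_w}q=T_qp_w\to0$ for each polynomial $q$. It follows that $T_{p_w}\to0$ strongly as $|w|\to1$.

The space $\Mphi$ is complete in the norm $\|W_{u,\phi}\|$, because a norm limit $W$ of operators $W_{u_n,\phi}$ equals $W_{u,\phi}$ with $u=W1$. Convergence in this norm implies pointwise convergence. So the Closed Graph Theorem provides a constant $C$ with $\|u\|_\infty\le C\|W_{u,\phi}\|$ on $\Mphi$. Apply this to $p_wu$. For every compact operator $K$,
\[
|u(w)|\le C\|T_{p_w}W_{u,\phi}\|\le C\|T_{p_w}\|\,\|W_{u,\phi}-K\|+C\|T_{p_w}K\| .
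\]
The last term tends to $0$ as $|w|\to1$. The maximum principle now gives $\|u\|_\infty\lesssim\|W_{u,\phi}-K\|$, with a constant independent of $u$ and $K$.
\end{proof}

We can now decide when all the admissible weights are bounded.

\begin{thm}\label{thm:inner}
Let $\phi$ be an analytic self-map of $\DD$ with $\Mphi\ne\{0\}$. Then $\Mphi\subset\H^\infty$ if and only if $\phi$ is inner. In that case $\|u\|_\infty\le\|W_{u,\phi}\|$ for every $u\in\Mphi$.
\end{thm}

\begin{proof}
Suppose that $\Mphi\subset\H^\infty$. Fix a non-zero $v\in\Mphi$ and $0<s<1$, and let $g$ be as in Lemma~\ref{lem:outer}. Then $u_n=g^nv$ belongs to $\Mphi$ for every $n\ge1$. We claim that
\begin{equation}\label{eq:essbound}
\|W_{u_n,\phi}\|_e\lesssim n\,e^{-ns},
\end{equation}
with a constant independent of $n$.

Let $\|f\|_\D\le1$ and $F=W_{v,\phi}f$, so that $W_{u_n,\phi}f=g^nF$. Since $W_{v,\phi}$ and $W_{gv,\phi}$ are bounded, the $\A^2$ norms of $F'$ and of $g'F=(gF)'-gF'$ are bounded independently of $f$. On $\Omega=\{z\in\DD:|\phi(z)|>s\}$ we have $|g|\le e^{-s}$, and therefore
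\[
|(g^nF)'|\le e^{-(n-1)s}\big(n|g'F|+|F'|\big).
\]
Consequently
\begin{equation}\label{eq:Omega}
\Big(\int_\Omega|(g^nF)'|^2\,dA\Big)^{1/2}\lesssim n\,e^{-ns},
\end{equation}
uniformly in $n$ and $f$. On $\DD\setminus\Omega$ we use instead
\[
(g^nF)'=u_n'\,(f\circ\phi)+u_n\phi'\,(f'\circ\phi).
\]
Here $u_n'\in\A^2$. Also $u_n\phi'=(u_n\phi)'-u_n'\phi\in\A^2$, because $u_n\phi=W_{u_n,\phi}z$.

Let $Q_j$, $j\ge1$, be the orthogonal projection onto $z^j\D$. If $f$ lies in the unit ball of $z^j\D$, then $|f(\phi(0))|$ and the maxima of $|f|$ and $|f'|$ on $\{|w|\le s\}$ are bounded by a number $\epsilon_j$ that tends to $0$. So, for fixed $n$, the value $(g^nF)(0)$ and the integral of $|(g^nF)'|^2$ over $\DD\setminus\Omega$ tend to $0$ as $j\to\infty$, uniformly for such $f$. Together with \eqref{eq:Omega}, this gives $\limsup_j\|W_{u_n,\phi}Q_j\|\lesssim ne^{-ns}$. As $I-Q_j$ has finite rank, \eqref{eq:essbound} follows.

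By Lemma~\ref{lem:ess} and \eqref{eq:essbound}, for almost every $\zeta\in\TT$,
\[
|v(\zeta)|\,e^{-n|\phi(\zeta)|}\lesssim n\,e^{-ns}\qquad(n\ge1).
\]
Since $v\ne0$ a.e., taking $n$-th roots shows that $|\phi|\ge s$ a.e.\ on $\TT$. As $s<1$ was arbitrary, $\phi$ is inner.

Conversely, let $\phi$ be inner, let $u\in\Mphi$ be non-zero, and write $W=W_{u,\phi}$. For a polynomial $f$ and $n\ge1$, formula \eqref{eq:carleson} applied to $\phi^nWf=W(z^nf)$ gives
\[
n\int_\TT|Wf|^2|\phi'|\,dm\le\|W\|^2\|z^nf\|_\D^2=\|W\|^2\big(D(f)+n\|f\|_2^2\big).
\]
Dividing by $n$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:L2}
\int_\TT|u|^2\,|f\circ\phi|^2\,|\phi'|\,dm\le\|W\|^2\|f\|_2^2 .
\end{equation}
The choice $f=1$ shows that $|\phi'|<\infty$ a.e. Since $\phi$ is not constant, \eqref{eq:angular} shows that $|\phi'|$ is bounded away from zero on $\TT$. Hence for each $c>0$ there is an outer function $O$ with $|O|^2=\min(|\phi'|,c)$ a.e. By \eqref{eq:L2}, the $\H^2$ norm of $O\,Wf$ is at most $\|W\|\,\|f\|_2$, so that
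\[
(1-|z|^2)\,|O(z)u(z)f(\phi(z))|^2\le\|W\|^2\|f\|_2^2\qquad(z\in\DD).
\]
Taking the supremum over polynomials with $\|f\|_2=1$, we arrive at
\[
|O(z)u(z)|^2\le\|W\|^2\,\frac{1-|\phi(z)|^2}{1-|z|^2}.
\]
Radial limits and \eqref{eq:angular} give $|u|^2\min(|\phi'|,c)\le\|W\|^2|\phi'|$ a.e. Letting $c\to\infty$ through the integers, we find that $|u|\le\|W\|$ a.e.\ on $\TT$. Since $u\in\H^2$, the same bound holds on $\DD$.
\end{proof}

The characterization of finite Blaschke products follows, with no assumption on the symbol.

\begin{thm}\label{thm:blaschke}
For an analytic self-map $\phi$ of $\DD$, the following are equivalent:
\begin{enumerate}
\item $\Mphi=\MD$;
\item $C_\phi$ is bounded on $\D$ and $\Mphi\subset\H^\infty$;
\item $\phi$ is a finite Blaschke product.
\end{enumerate}
\end{thm}

\begin{proof}
Since $1\in\MD\subset\H^\infty$, (1) implies (2). If (2) holds, then $\phi$ is inner by Theorem~\ref{thm:inner}, and $\phi=C_\phi z\in\D$. By \eqref{eq:carleson} the function $|\phi'|$ is integrable on $\TT$, which gives (3). That (3) implies (1) is proved in \cite[Thm.~2.2]{CGP}.
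\end{proof}

An unbounded element of $\Mphi$ for $\phi(z)=(1-z)/2$ is exhibited in \cite[Example~2.1]{CGP}. By Theorem~\ref{thm:blaschke}, such a weight exists for every symbol of a bounded composition operator on $\D$ other than a finite Blaschke product.

\section{Spectral properties}

From now on $\phi$ is an automorphism of $\DD$, so that $W_{h,\phi}$ is bounded precisely when $h\in\MD$.

\subsubsection*{Notation} The iterates of $\phi$ are denoted by $\phi_j$, $j\in\ZZ$. We say that $\phi$ has \emph{infinite order} if $\phi_j$ is the identity only for $j=0$. As in \cite{HLNS,CGP}, put
\[
h_{(n)}=\prod_{j=0}^{n-1}h\circ\phi_j,\qquad h_{(0)}=1,
\]
so that $W_{h,\phi}^n=W_{h_{(n)},\phi_n}$. Let
\[
R_n=\|h_{(n)}\|_\infty,\qquad r_n=\essinf_\TT|h_{(n)}| .
\]
Then $R_{n+k}\le R_nR_k$ and $r_{n+k}\ge r_nr_k$. Also $r_n\le r_1R_{n-1}$, so if $r_1=0$ then $r_n=0$ for all $n\ge1$. We may therefore define
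\[
R=\lim_{n\to\infty}R_n^{1/n}=\inf_{n\ge1}R_n^{1/n},\qquad r=\lim_{n\to\infty}r_n^{1/n}=\sup_{n\ge1}r_n^{1/n},
\]
and $r>0$ if and only if $r_1>0$. Finally, $\rho(W)$ is the spectral radius of $W$, and $\sigma_e(W)$ is the set of $\lambda$ for which $W-\lambda I$ is not Fredholm.

\begin{thm}\label{thm:spec}
Let $\phi$ be an automorphism of $\DD$ of infinite order, and let $h\in\MD$. Then:
\begin{enumerate}
\item $\sigma_e(W_{h,\phi})=\{\lambda\in\CC: r\le|\lambda|\le R\}$.
\item If $r>0$, then $h$ has a finite number $N$ of zeros in $\DD$, counted with multiplicity, and $W_{h,\phi}-\lambda I$ has index $-N$ for $|\lambda|<r$.
\item If $h$ has no zeros in $\DD$, then $\sigma(W_{h,\phi})=\sigma_e(W_{h,\phi})$. Otherwise $\sigma(W_{h,\phi})=\{\lambda\in\CC:|\lambda|\le R\}$.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections. If $\tau$ is an automorphism, then $C_\tau W_{h,\phi}C_\tau^{-1}=W_{h\circ\tau,\,\tau^{-1}\circ\phi\circ\tau}$. This similarity replaces $h_{(n)}$ by $h_{(n)}\circ\tau$, so it changes neither $r$, nor $R$, nor the number of zeros of the weight. We may thus assume during the proof that $\phi(0)\ne0$. Then
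\begin{equation}\label{eq:normal}
\phi_j(0)\ne0\qquad(j\ne0),
\end{equation}
for otherwise $\phi_j$ would fix both $0$ and $\phi(0)$, and would be the identity.

\subsection{The spectral radius}

The following estimate adapts those of \cite{CGP,ELM} to weights that may vanish.

\begin{lem}\label{lem:radius}
For every automorphism $\phi$ and every $h\in\MD$ we have $\rho(W_{h,\phi})\le R$.
\end{lem}

\begin{proof}
Let $d(w)=\log\frac{1+|w|}{1-|w|}$ be the hyperbolic distance from $0$ to $w$. For $f\in\D$,
\[
|f(w)|^2\le\Big(1+\log\frac1{1-|w|^2}\Big)\|f\|_\D^2\le(1+d(w))\|f\|_\D^2 .
\]
Since $d(\phi_n(0))\le n\,d(\phi(0))$ and $D(f\circ\phi_n)=D(f)$, we get $\|C_{\phi_n}\|\lesssim\sqrt n$ for $n\ge1$. A change of variable and \eqref{eq:mult} then give, for $0\le j<n$,
\[
\|(h\circ\phi_j)'\,(f\circ\phi_n)\|_{\A^2}=\|h'\,(f\circ\phi_{n-j})\|_{\A^2}\lesssim\sqrt n\,\|f\|_\D .
\]
Let $t>R$, so that $R_j\lesssim t^j$ for $j\ge0$. We have
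\[
(W_{h,\phi}^nf)'=h_{(n)}(f\circ\phi_n)'+\sum_{j=0}^{n-1}h_{(j)}\,(h_{(n-j-1)}\circ\phi_{j+1})\,(h\circ\phi_j)'\,(f\circ\phi_n)
\]
and $|(W_{h,\phi}^nf)(0)|\le R_n\|f\circ\phi_n\|_\D$. Hence $\|W_{h,\phi}^n\|\lesssim n^{3/2}t^n$, and so $\rho(W_{h,\phi})\le t$.
\end{proof}

\subsection{A weighted shift on the boundary}

Put $h_j=h\circ\phi_j$. We regard the elements of $L^2(\ZZ\times\TT)$ as sequences $p=(p_j)_{j\in\ZZ}$ in $L^2(\TT)$, and define a bounded operator $S$ on this space by
\[
(Sp)_j=h_j\,p_{j+1},\qquad\text{so that}\qquad(S^*p)_{j+1}=\overline{h_j}\,p_j .
\]
Shifts along orbits are a familiar tool for weighted composition operators on $L^p$ spaces; see \cite{CL}. Here we reproduce both $S$ and $S^*$ inside $\D$, by means of functions of high frequency.

\begin{prop}\label{prop:transfer}
If \eqref{eq:normal} holds, then $\sigma(S)\subset\sigma_e(W_{h,\phi})$.
\end{prop}

\begin{proof}
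Let $X$ be the space of $q\in L^2(\TT)$ with $\sum_{l\in\ZZ}(1+|l|)|\hat q(l)|^2<\infty$. It contains $gq$ and $\overline gq$ whenever $g\in\D$ and $q$ is a trigonometric polynomial. For $q\in X$ and $k\ge1$ define
\[
E_kq=\frac1{\sqrt k}\sum_{l\ge-k}\hat q(l)\,z^{k+l}.
\]
Write $\omega_n=\|z^n\|_\D^2=\max(n,1)$. The quotient $\omega_{k+l}/k$ is at most $1+|l|$ and tends to $1$ as $k\to\infty$. Hence $E_kq\in\D$ and, by dominated convergence,
\begin{equation}\label{eq:E}
\|E_kq\|_\D\to\|q\|_2 .
\end{equation}
The Taylor coefficients of $E_kq$ are bounded by $\|q\|_2/\sqrt k$, so $E_kq\to0$ weakly.

\smallskip
\emph{Step 1. If $g\in\MD$ and $q$ is a trigonometric polynomial, then}
\begin{equation}\label{eq:T}
\|T_gE_kq-E_k(gq)\|_\D\to0,\qquad\|T_g^*E_kq-E_k(\overline gq)\|_\D\to0 .
\end{equation}
By linearity we may take $q=z^l$. Let $k$ be so large that $n=k+l\ge1$. Then the first difference is zero. For the second, we have
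\[
T_g^*z^n=\sum_{i=0}^n\overline{\hat g(i)}\,\frac{\omega_n}{\omega_{n-i}}\,z^{n-i},
\]
and therefore
\[
\|T_g^*E_kq-E_k(\overline gq)\|_\D^2=\sum_{i=0}^n|\hat g(i)|^2\,\frac{(\omega_n-\omega_{n-i})^2}{k\,\omega_{n-i}} .
\]
As $0\le\omega_n-\omega_{n-i}\le\min(i,\omega_n)$, the fraction is bounded both by $i^2/k$ and by $(1+|l|)\,i$. Since $\sum_i i|\hat g(i)|^2<\infty$, the sum tends to $0$ by dominated convergence.

\smallskip
\emph{Step 2. If $q_1,q_2\in X$ and $\psi=\phi_j$ with $j\ne0$, then}
\begin{equation}\label{eq:orth}
\langle E_kq_1,\,C_\psi E_kq_2\rangle_\D\to0 .
\end{equation}
By \eqref{eq:E}, the upper limit of the modulus of this expression is at most $\|C_\psi\|\,\|q_1\|_2\|q_2\|_2$. By linearity and $L^2$ approximation it is thus enough to take $q_1=z^a$ and $q_2=z^b$ with $a,b\in\ZZ$. For large $k$ the inner product is then
\[
\frac{k+a}k\int_\TT\Big(\frac\zeta{\psi(\zeta)}\Big)^k\zeta^a\,\psi(\zeta)^{-b}\,dm(\zeta).
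\]
The rational function $z/\psi$ maps $\TT$ into $\TT$. It is not constant, by \eqref{eq:normal}, so it has only finitely many critical points. It therefore carries the measure $\zeta^a\psi^{-b}\,dm$ to an absolutely continuous measure on $\TT$, and \eqref{eq:orth} follows from the Riemann--Lebesgue lemma.

\smallskip
\emph{Step 3. Conclusion.} Write $U=C_\phi$ and $W=W_{h,\phi}=T_hU$. Since
\[
\|Uf\|_\D^2-\|f\|_\D^2=|f(\phi(0))|^2-|f(0)|^2,
\]
the operator $U^*U-I$ has finite rank, and hence so does $U^*-U^{-1}$. For a finitely supported sequence $p=(p_j)$ with entries in $X$, put
\[
J_kp=\sum_jU^{-j}E_kp_j .
\]
Then $J_kp\to0$ weakly. Compact operators send weakly null sequences to norm null sequences, so
\[
\langle U^{-i}E_kp_i,\,U^{-j}E_kp_j\rangle_\D=\langle E_kp_i,\,U^{i-j}E_kp_j\rangle_\D+o(1).
\]
By \eqref{eq:E} and \eqref{eq:orth},
\begin{equation}\label{eq:J}
\|J_kp\|_\D\to\|p\| .
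\end{equation}

From $U^jT_hU^{-j}=T_{h_j}$ we obtain $WU^{-j}=U^{-(j-1)}T_{h_{j-1}}$. Modulo compact operators we also have
\[
W^*U^{-j}\equiv(U^jW)^*=(T_{h_j}U^{j+1})^*\equiv U^{-(j+1)}T_{h_j}^* .
\]
Suppose now that the entries of $p$ are trigonometric polynomials. Then $Sp$ and $S^*p$ are finitely supported with entries in $X$, and \eqref{eq:T} gives
\[
\|WJ_kp-J_kSp\|_\D\to0,\qquad\|W^*J_kp-J_kS^*p\|_\D\to0 .
\]
In view of \eqref{eq:J}, for every $\lambda\in\CC$,
\[
\|(W-\lambda I)J_kp\|_\D\to\|(S-\lambda I)p\|,\qquad\|(W-\lambda I)^*J_kp\|_\D\to\|(S-\lambda I)^*p\| .
\]

If $W-\lambda I$ is Fredholm, there is a bounded operator $L$ such that $L(W-\lambda I)-I$ and $L^*(W-\lambda I)^*-I$ are compact. Apply these two operators to $J_kp$ and let $k\to\infty$. We get
\[
\|p\|\le\|L\|\,\|(S-\lambda I)p\|,\qquad\|p\|\le\|L\|\,\|(S-\lambda I)^*p\|
\]
for a dense set of $p$. Hence $S-\lambda I$ is invertible.
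\end{proof}

We show next that the spectrum of $S$ has no gaps. The treatment of the spectral projection goes back to Mather \cite{Ma}. The last step is an instance of the known fact that a function of vanishing mean oscillation has connected essential range \cite{BN}; we include a direct argument.

\begin{prop}\label{prop:shift}
The spectrum of $S$ contains $\{\lambda\in\CC:r\le|\lambda|\le R\}$.
\end{prop}

\begin{proof}
If $r=0$, then $r_1=0$, so $S$ is not bounded below and $0\in\sigma(S)$. For $\xi\in\TT$, conjugation by the unitary operator $(p_j)\mapsto(\xi^jp_j)$ turns $S$ into $\xi S$. Thus $\sigma(S)$ is invariant under rotations. Dividing $h$ by a positive constant divides $S$, $r$ and $R$ by that constant. It therefore suffices to prove that
\[
\sigma(S)\cap\TT=\emptyset\quad\Longrightarrow\quad R<1\ \text{ or }\ r>1 .
\]

Assume that $\sigma(S)\cap\TT=\emptyset$. Let $P$ be the Riesz projection for $\sigma(S)\cap\DD$ and let $Q=I-P$; either may be zero. Let $L$ be the operator that vanishes on the range of $P$ and inverts $S$ on the range of $Q$. Then
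\[
S^nL^n=L^nS^n=Q\quad(n\ge1),\qquad\|S^nP\|\to0,\qquad\|L^n\|\to0 .
\]
Let $M$ be multiplication by a function $a\in L^\infty(\ZZ\times\TT)$, and let $M_n$ be multiplication by $(j,\zeta)\mapsto a(j+n,\zeta)$. Then $S^nM=M_nS^n$ and $MS^n=S^nM_{-n}$, whence
\[
QMP=L^nM_nS^nP\to0,\qquad PMQ=PS^nM_{-n}L^n\to0 .
\]
So $P$ commutes with every such $M$. The multiplication operators form a maximal abelian algebra, and consequently $P$ is multiplication by the characteristic function of a measurable set $Y\subset\ZZ\times\TT$.

Fix $n\ge1$ with $\|S^nP\|\le1/2$ and $\|L^n\|\le1/2$. Then $\|S^np\|\le\|p\|/2$ if $p$ is supported in $Y$, and $\|S^np\|\ge2\|p\|$ if $p$ vanishes on $Y$. When $p_n$ is the only non-zero entry of $p$, we have $\|S^np\|=\|h_{(n)}p_n\|_2$. Setting $E=\{\zeta:(n,\zeta)\in Y\}$, we deduce that
\begin{equation}\label{eq:gap}
|h_{(n)}|\le\tfrac12\ \text{ a.e.\ on }E,\qquad|h_{(n)}|\ge2\ \text{ a.e.\ on }\TT\setminus E .
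\end{equation}

In particular $|\chi_E(\zeta)-\chi_E(\eta)|\le|h_{(n)}(\zeta)-h_{(n)}(\eta)|^2$ almost everywhere. Since $h_{(n)}\in\D$, formula \eqref{eq:douglas} shows that the function
\[
\delta(\theta)=\int_\TT|\chi_E(e^{i\theta}\zeta)-\chi_E(\zeta)|\,dm(\zeta)
\]
satisfies $\int_0^\pi\delta(\theta)\theta^{-2}\,d\theta<\infty$. Hence $\delta(\theta_k)/\theta_k\to0$ for some sequence $\theta_k\downarrow0$. As $\delta$ is continuous and subadditive, for every $\theta>0$ we have
\[
\delta(\theta)=\lim_k\delta\big(\lfloor\theta/\theta_k\rfloor\theta_k\big)\le\lim_k\theta\,\delta(\theta_k)/\theta_k=0 .
\]
Thus $\chi_E$ is invariant under all rotations, and $m(E)$ is $1$ or $0$. By \eqref{eq:gap}, either $R\le R_n^{1/n}<1$ or $r\ge r_n^{1/n}>1$.
\end{proof}

\subsection{The inner disc}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Write $W=W_{h,\phi}$. Lemma~\ref{lem:radius} and Propositions~\ref{prop:transfer} and~\ref{prop:shift} give
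\[
\{r\le|\lambda|\le R\}\subset\sigma_e(W)\subset\sigma(W)\subset\{|\lambda|\le R\}.
\]
If $r=0$, there is nothing more to prove. Suppose that $r>0$; it remains to examine the disc $|\lambda|<r$.

Let $h=Bg$, with $B$ inner and $g$ outer. By \eqref{eq:carleson},
\[
r_1^2\int_\TT|B'|\,dm\le D(h)<\infty ,
\]
so $B$ is a Blaschke product of finite degree $N\ge0$. For $f\in\D$ the function $gf=hf/B$ is analytic in $\DD$, and it lies in $\D$ because $1/B$ is analytic near $\TT$. Thus $g\in\MD$. Being outer, $g$ satisfies $|g|\ge r_1$ on $\DD$, and so $1/g\in\MD$ by \eqref{eq:mult}.

It follows that $V=W_{g,\phi}$ is invertible. Its inverse is the weighted composition operator with symbol $\phi_{-1}$ and weight $1/(g\circ\phi_{-1})$. The weight of $V^{-n}$ is $1/(g_{(n)}\circ\phi_{-n})$, whose supremum norm is $1/r_n$. By Lemma~\ref{lem:radius},
\begin{equation}\label{eq:Vinv}
\rho(V^{-1})\le1/r .
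\end{equation}
If $N=0$, we may take $g=h$. Then $W-\lambda I$ is invertible for $|\lambda|<r$, and all three assertions follow.

Let $N\ge1$, and let $\pi$ be the quotient map onto the Calkin algebra. The operator $T_z$ is a unilateral weighted shift whose weights tend to $1$, so $\pi(T_z)$ is unitary. Hence $\pi(T_b)=b(\pi(T_z))$ is unitary for every finite Blaschke product $b$. Since $W^n=T_{B_{(n)}}V^n$, the element $\pi(W)$ is invertible and
\[
\|\pi(W)^{-n}\|=\|\pi(V)^{-n}\|\le\|V^{-n}\| .
\]
By \eqref{eq:Vinv}, $W-\lambda I$ is Fredholm for $|\lambda|<r$. The index is constant on this disc, so it equals the index of $W=T_BV$. This is $-N$, because $T_B$ is injective and its range has codimension $N$. In particular the whole disc $|\lambda|<r$ lies in $\sigma(W)$.
\end{proof}

\subsection{Parabolic and hyperbolic cases}

The two radii are explicit as soon as the boundary modulus of $h$ has limits at the fixed points. The limits below are taken along $\TT$, disregarding a null set.

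\begin{cor}\label{cor:limits}
Let $\phi$ be a hyperbolic automorphism with fixed points $a,b\in\TT$, or a parabolic automorphism with fixed point $a=b$. Let $h\in\MD$, and suppose that $|h|$ has limits $\alpha$ at $a$ and $\beta$ at $b$. Put
\[
\Gamma=\{\lambda:\min(\alpha,\beta)\le|\lambda|\le\max(\alpha,\beta)\},\qquad\Delta=\{\lambda:|\lambda|\le\max(\alpha,\beta)\}.
\]
\begin{enumerate}
\item If $\essinf_\TT|h|>0$ and $h$ has no zeros in $\DD$, then $\sigma(W_{h,\phi})=\sigma_e(W_{h,\phi})=\Gamma$.
\item If $\essinf_\TT|h|>0$ and $h$ has a zero in $\DD$, then $\sigma_e(W_{h,\phi})=\Gamma$ and $\sigma(W_{h,\phi})=\Delta$.
\item If $\essinf_\TT|h|=0$, then $\sigma(W_{h,\phi})=\sigma_e(W_{h,\phi})=\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
The function $|h_{(n)}|$ has limits $\alpha^n$ at $a$ and $\beta^n$ at $b$. Hence $R\ge\max(\alpha,\beta)$ and $r\le\min(\alpha,\beta)$.

On $\TT$, the map $\phi$ is conjugate to a dilation or a translation of the extended real line. So, given a neighbourhood of $\{a,b\}$, the number of points of an orbit lying outside it is bounded independently of the orbit. It follows that $R_n\lesssim(\max(\alpha,\beta)+\epsilon)^n$ for each $\epsilon>0$. If $r_1>0$, it follows likewise that $r_n\gtrsim(\min(\alpha,\beta)-\epsilon)^n$ for $0<\epsilon<\min(\alpha,\beta)$. Thus $R=\max(\alpha,\beta)$, while $r=\min(\alpha,\beta)$ if $r_1>0$ and $r=0$ otherwise. Now apply Theorem~\ref{thm:spec}.
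\end{proof}

Part (1) contains \cite[Thm.~3.2]{CGP} and the formula conjectured for $\D$ in \cite[Remark~5.3]{ELM}. Parts (2) and (3) describe the non-invertible operators.

\subsection{Elliptic case and discontinuous weights}

Let $\phi$ be elliptic of infinite order, with fixed point $a\in\DD$, and let $W_{h,\phi}$ be invertible. If $h$ belongs to the disc algebra, the spectrum is the circle of radius $|h(a)|$; see \cite{KO}. The same conclusion is stated in \cite[Thm.~3.1(2)]{CGP} without a continuity assumption. The next result shows that it fails in that generality. It also shows that continuity at the fixed point cannot simply be omitted from the parabolic result \cite[Thm.~3.2]{CGP}. For examples of this kind on Bergman spaces, with elliptic symbols, see \cite{DGZ}.

\begin{prop}\label{prop:annuli}
Let $\phi$ be any automorphism of infinite order, and let $0<s_1\le s_2<\infty$. There is $h\in\MD$ such that
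\[
\sigma(W_{h,\phi})=\sigma_e(W_{h,\phi})=\{\lambda\in\CC:s_1\le|\lambda|\le s_2\}.
\]
\end{prop}

\begin{proof}
Each $\phi_j$ with $j\ne0$ has at most two fixed points, so we can choose $\zeta\in\TT$ whose iterates are all distinct. We shall interpolate on the sets
\[
Z_n=\{\phi_j(t_n\zeta):0\le j<n\}\qquad(n\ge1),
\]
for suitable $t_n\in(0,1)$. Let $\kappa_w=k_w/\|k_w\|_*$. By \eqref{eq:kernel}, $\langle\kappa_w,\kappa_{w'}\rangle_*\to0$ if $|w|\to1$ while $|1-\overline ww'|$ stays away from zero. Hence we can choose the $t_n$ successively, so close to $1$ that the sets $Z_n$ are disjoint and
\[
\sum_{w,w'\in Z,\ w\ne w'}|\langle\kappa_w,\kappa_{w'}\rangle_*|^2\le\frac14,\qquad\text{where } Z=\bigcup_nZ_n .
\]
The Gram matrix of $(\kappa_w)_{w\in Z}$ then lies between $I/2$ and $3I/2$. Consequently the Pick condition holds, with $C^2=3$, for any data on $Z$ bounded by $1$. So there is $G\in\MD$ with $G=1$ on $Z_n$ for even $n$, and $G=0$ on $Z_n$ for odd $n$.

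Consider first $h=e^G$, an invertible element of $\MD$. For even $n$ we have $h_{(n)}(t_n\zeta)=e^n$, so $R\ge e$. For odd $n$ we have $h_{(n)}(t_n\zeta)=1$, so $1/r_n=\|1/h_{(n)}\|_\infty\ge1$. Thus $0<r\le1<R$. For $c>0$ and $s\ge0$, the radii associated with the zero-free multiplier $ce^{sG}$ are $cr^s$ and $cR^s$. Choose $c$ and $s$ so that these equal $s_1$ and $s_2$, and apply Theorem~\ref{thm:spec}.
\end{proof}

\subsection*{A final remark}

By Theorem~\ref{thm:blaschke}, the only other symbols whose admissible weights are exactly the multipliers are the finite Blaschke products of degree at least two. For these, $C_\phi$ is no longer unitary modulo compact operators, and the argument of Proposition~\ref{prop:transfer} does not apply. We leave the following question open: \emph{what is the spectrum of $W_{h,\phi}$ on $\D$ for such a symbol and an arbitrary $h\in\MD$?}

\end{document}
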